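# Robust Aggregation of Arbitrary Quantile Reports: Exact Regret and Optimal Reporting Levels

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how to combine experts' quantile reports into a point forecast of a bounded outcome, and which quantiles to request. Performance is worst-case squared-loss regret against an omniscient aggregator, over information structures satisfying weak substitutes. Song, Wang, and Kong solved this problem when all $n$ experts report a median, or all report a central interval with the same coverage. They left asymmetric and heterogeneous levels open.

We determine the optimal worst-case regret for every assignment of finitely many quantile levels to each expert. It is the value of a three-dimensional convex program, and a weighted average of the reports and a constant attains it.

We then find optimal levels for every $n$ and every total number of questions. The levels are *staggered*: sorted in increasing order, they are dealt to the experts in turn. With two questions per expert, this strictly beats the best central interval for every $n\ge2$. With any fixed number $k$ of questions per expert, the optimal regret is

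$$
\frac14-\left(\frac{k\,(k!)^{1/k}}{2(k+1)}+o(1)\right)n^{-1-1/k}.
$$

Order $\log n$ quantiles per expert are necessary and sufficient to recover a constant fraction of the improvement offered by posterior means.

## 1 Introduction

A planner needs next year's electricity demand and can put two questions to each member of a panel. She could ask everyone for the 25th and 75th percentiles. She could also ask one panelist for the 20th and 60th, and another for the 40th and 80th. How should she combine answers to different questions? Does varying the questions help, and what would a third question be worth?

Song, Wang, and Kong [9] introduced a worst-case model for such problems. The outcome lies in $[0,1]$, the experts are truthful Bayesians, and the aggregator knows only that their signals are weak substitutes. The constant forecast $1/2$ has worst-case regret $1/4$, and posterior-mean reports allow $1/4-1/(4n)$. They proved that a regularized simple average is optimal for medians and for central intervals with common coverage $\alpha$. Medians give regret $1/4-1/(4n^2)$. The best central interval gives $1/4-(2/(3\sqrt3)+o(1))n^{-3/2}$.

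Three obstacles arise for general levels. First, the upper bound in [9] treats the experts one at a time through Jensen's inequality, which is tight only when their contributions agree. Second, the lower bound gives all experts the same posterior. Experts who answer different questions have different least favorable posteriors, and these must coexist without violating weak substitutes for any coalition. Third, choosing the levels becomes a problem in many variables, in which the worst information structure moves with the levels. We resolve all three.

### 1.1 Summary of Results

- **Optimal aggregation of arbitrary quantile reports.** For all finite sets of levels, possibly asymmetric and different across experts, we give the exact optimal regret and an affine rule attaining it (Theorem 4.1). The threshold $\alpha=1/\sqrt n$ of [9] is a special case of an explicit criterion involving only each expert's nearest levels on either side of $1/2$ (Corollary 4.2).

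- **Optimal reporting levels for every budget.** For every $n$ and every total number of questions, we give optimal levels, weights, and regret through one linear system and a one-variable minimization. We do the same when all experts must receive identical questions (Theorem 5.1). Medians are optimal with one question per expert. Common central intervals are never optimal with two (Corollary 5.2).

- **The value of additional quantiles.** We obtain sharp rates for a fixed number of questions per expert and for logarithmically many (Theorem 5.3). With two questions, staggering multiplies the improvement over the constant forecast obtained in [9] by $\sqrt{3/2}+o(1)$. Each further question improves the exponent of $n$.

## 2 Related Work

**Aggregation of quantile statistics.** Quantile averaging is a classical way to pool distributions; see Lichtendahl, Grushka-Cockayne, and Winkler [6]. The closest work to ours is [9], from which we take the model and three ideas: certifying a rule by an inequality for Bernoulli posteriors, decomposing a bounded outcome into threshold events, and placing a common signal in the lower-bound construction. Our certificate couples the experts, so the passage to bounded outcomes needs a different argument (Lemma 4.4).

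**Robust aggregation frameworks.** The regret formulation is due to Arieli, Babichenko, and Smorodinsky [1], and weak substitutes to Chen and Waggoner [2]. Neyman and Roughgarden [7] obtained lower bounds under weak substitutes from secret sharing with a random threshold. We extend their idea using general access structures [5] and a martingale stopped at exit times, as in Skorokhod embedding. De Oliveira, Ishii, and Lin [3] study worst-case correlation when the individual experiments are known. Frongillo, Monroe, Neyman, and Waggoner [4] trade accuracy against the number of queries in a different signal model.

**Quantization.** Splitting a point between neighboring grid points while preserving its mean is the basis of dual quantization [8]. Staggered grids are familiar in source coding [10, 11]. Our proof that a particular nonuniform staggering is optimal resembles de la Vallée Poussin's argument in uniform approximation.

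## 3 Model

Fix $n\ge2$ and write $[n]=\{1,\dots,n\}$. An *information structure* $\theta$ is a joint law of an outcome $Y\in[0,1]$ and private signals $S=(S_1,\dots,S_n)$. A *design* is a tuple $T=(T_1,\dots,T_n)$ of finite, possibly empty, subsets of $(0,1)$. Expert $i$ reports

$$
Z_{i\tau}=\inf\{y\in[0,1]:\mathbb P(Y\le y\mid S_i)\ge\tau\},\qquad \tau\in T_i .
$$

An aggregation rule $f$ maps the report vector $Z$ measurably into $[0,1]$. It may depend on $T$ but not on $\theta$.

**Benchmark.** Let $\mu=\mathbb EY$, $M_i=\mathbb E[Y\mid S_i]$, and $M=\mathbb E[Y\mid S]$. The regret of $f$ is

$$
R(f,\theta)=\mathbb E(f(Z)-Y)^2-\mathbb E(M-Y)^2 .
$$

**Definition 3.1 (Weak substitutes).** For $A\subseteq[n]$, let $v(A)=\operatorname{Var}(\mathbb E[Y\mid (S_i)_{i\in A}])$. The structure belongs to $\Theta_{\rm WS}$ if $v(A\cup\{i\})-v(A)\ge v(B\cup\{i\})-v(B)$ whenever $A\subseteq B$ and $i\notin B$.

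Adding the experts one at a time shows that weak substitutes implies

$$
\sum_i\operatorname{Var}M_i\ge\operatorname{Var}M. \tag{3.1}
$$

Define $V(T)=\inf_f\sup_{\theta\in\Theta_{\rm WS}}R(f,\theta)$. A rule attaining this value is *robust optimal*. The cases solved in [9] are $T_i=\{1/2\}$ for all $i$, and $T_i=\{(1-\alpha)/2,(1+\alpha)/2\}$ for all $i$.

**Knots and cells.** For a binary outcome, $Z_{i\tau}=\mathbf 1\{M_i>1-\tau\}$. We therefore call $0$, $1$, and the points $1-\tau$ for $\tau\in T_i$ the *knots* of expert $i$. Her *cells* are the closed intervals between consecutive knots. Put $g(x)=x(1-x)$, and let $h_i$ interpolate $g$ linearly between her knots:

$$
h_i(x)=g(x)-(x-l)(r-x)\quad\text{on the cell }[l,r],\qquad h_T=\frac1n\sum_ih_i. \tag{3.2}
$$

Each $h_i$ is concave, satisfies $0\le h_i\le g$, and has slope $1-l-r$ on $[l,r]$.

## 4 Aggregation of Arbitrary Quantile Reports

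A triple $(\gamma,a,b)$ of nonnegative numbers is a *certificate* for $T$ if

$$
g(x)\le\gamma h_T(x)+\kappa(x)\quad\text{on }[0,1],\qquad\text{where }\kappa(x)=a^2(1-x)+b^2x. \tag{4.1}
$$

Its *cost* is

$$
\mathcal B(\gamma,a,b)=\max_{0\le x\le1}\Big\{\frac{n-1}{n}\gamma g(x)+\kappa(x)\Big\}.
$$

**Theorem 4.1 (Regularized weighted average).** *For every $n\ge2$ and every design $T$,*

$$
V(T)=\max\Big\{\mathbb Eg(U):\ \mathbb Eh_T(U)\le\frac{n-1}{n}\,g(\mathbb EU)\Big\}=\min\mathcal B(\gamma,a,b). \tag{4.2}
$$

*The maximum is over random variables $U\in[0,1]$, and the minimum is over certificates for $T$. Some robust optimal rule has the form*

$$
f(z)=w_0+\sum_i\sum_{\tau\in T_i}w_{i\tau}z_{i\tau},\qquad w_0,w_{i\tau}\ge0,\quad w_0+\sum_{i,\tau}w_{i\tau}\le1. \tag{4.3}
$$

The maximization is a convex program in the three numbers $\mathbb EU$, $\mathbb Eg(U)$, and $\mathbb Eh_T(U)$. Section 4.1 constructs the weights from a certificate.

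**Corollary 4.2 (Phase transition).** *Let $l_i$ be the largest point of $T_i\cup\{0\}$ that is at most $1/2$. Let $r_i$ be the smallest point of $T_i\cup\{1\}$ that is at least $1/2$. Then $V(T)<1/4$ if and only if*

$$
\sum_i(1-2l_i)(2r_i-1)<1 .
$$

*Proof.* The maximum in (4.2) equals $1/4$ exactly when $U\equiv1/2$ is feasible. By (3.2), this means $\sum_i(1/2-l_i)(r_i-1/2)\ge1/4$. ∎

For central intervals with coverages $\alpha_i$, the criterion reads $\sum_i\alpha_i^2<1$.

The proof of Theorem 4.1 has four parts. Section 4.1 turns a certificate into a rule for binary outcomes, and Section 4.2 extends its guarantee to bounded outcomes. Section 4.3 turns a feasible $U$ into a lower bound. Section 4.4 matches the two by duality.

### 4.1 Upper Bound for Binary Outcomes

**Lemma 4.3.** *Let $(\gamma,a,b)$ be a certificate with $|b^2-a^2|<1$. There is a rule $f$ of the form (4.3), with $\sum_\tau w_{i\tau}\le\gamma/n$ for each $i$, such that every structure with a binary outcome satisfies*

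$$
\mathbb E(Y-f(Z))^2\le\kappa(\mu)+\frac\gamma n\sum_i\mathbb Eg(M_i). \tag{4.4}
$$

*Weak substitutes is not required.*

*If all slopes of $\Psi=\gamma h_T+\kappa$ lie in $[-1,1]$, then $w_0=(1-\Psi'(0+))/2$, and $w_{i\tau}$ is $\gamma/(2n)$ times the distance between the two neighbors of $\tau$ in $T_i\cup\{0,1\}$.*

*Proof.* We first bring the slopes of $\Psi$ into $[-1,1]$. Suppose $\Psi'(0+)>1$. Since $\Psi(1)-\Psi(0)<1$, some $x_0\in(0,1)$ satisfies $\Psi(x_0)=\Psi(0)+x_0$. Replace every $h_i$ on $[0,x_0]$ by its chord. On that interval the new $\Psi$ equals $\Psi(0)+x\ge g(x)$.

If the slope at $1$ is below $-1$, perform the mirror operation. This lowers $\Psi$ and fixes $\Psi(0)$, so it cannot raise the slope at $0$. We obtain concave piecewise linear functions $0\le\tilde h_i\le h_i$ such that $\tilde\Psi=\kappa+\frac\gamma n\sum_i\tilde h_i$ dominates $g$ and has all slopes in $[-1,1]$.

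For a cell $J$ of expert $i$, let $\chi$ be the line agreeing with $h_i$ on $J$. Clip its slope to $[\tilde h_i'(1-),\tilde h_i'(0+)]\subseteq[-1,1]$. Let $\ell_{i,J}$ be the lowest line with the clipped slope that dominates $\tilde h_i$ on $[0,1]$.

We claim that $\ell_{i,J}\le\chi$ on $[0,1]$. If the slope was unchanged, this follows from $\chi\ge h_i\ge\tilde h_i$. If it was lowered, it follows from $\ell_{i,J}(0)=0\le\chi(0)$. If it was raised, it follows from $\ell_{i,J}(1)=0\le\chi(1)$. In particular, $\ell_{i,J}\le g$ on $J$.

With a binary outcome, the reports of expert $i$ identify a cell $J_i$ containing $M_i$. Define

$$
L=\kappa+\frac\gamma n\sum_i\ell_{i,J_i},\qquad f=\frac{1-L'}2 .
$$

The line $L$ dominates $\tilde\Psi\ge g$. Its slope lies between $\tilde\Psi'(1-)$ and $\tilde\Psi'(0+)$, so $f\in[0,1]$ for every choice of cells. The slope of $\ell_{i,J}$ is nonincreasing as $J$ moves right, with total decrease at most $2$. Hence $f$ has the form (4.3), where $w_{i\tau}$ is $\gamma/(2n)$ times the decrease across the knot $1-\tau$. This proves the assertions about the weights.

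The tangent to $g$ at $f$ is $x\mapsto f^2+(1-2f)x$. It is parallel to $L$, and it lies below $L$ because $L(f)\ge g(f)$. At $Y\in\{0,1\}$ it equals $(Y-f)^2$. Thus $(Y-f)^2\le L(Y)$. Finally, $\mathbb E\ell_{i,J_i}(Y)=\mathbb E\ell_{i,J_i}(M_i)\le\mathbb Eg(M_i)$, which gives (4.4). ∎

### 4.2 Extension to Bounded Outcomes

We apply (4.4) to each event $\{Y>t\}$. These events need not satisfy (3.1), even when $Y$ does. The next lemma, applied to pairs of thresholds, supplies the missing term.

**Lemma 4.4 (Increment inequality).** *Let $0\le c\le1$, let $D\in\{0,1\}$, and put $p_i=\mathbb E[D\mid S_i]$. If each $\Delta_i\in[0,\sqrt c]$ is a function of $S_i$, then*

$$
\mathbb E\Big(D-\sum_i\Delta_i\Big)^2+c\sum_i\mathbb Ep_i^2\ge c\,\mathbb ED .
$$

*Proof.* Write $q=\sqrt c$ and $\Delta=\sum_i\Delta_i$. We have $cp_i^2\ge2qp_i\Delta_i-\Delta_i^2$ and $\mathbb E[p_i\Delta_i]=\mathbb E[D\Delta_i]$. It therefore suffices to prove the pointwise inequality

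$$
(D-\Delta)^2+2qD\Delta-\sum_i\Delta_i^2\ge q^2D .
$$

Note that $\sum_i\Delta_i^2\le\Delta\min\{\Delta,q\}$, which settles the case $D=0$. If $D=1$ and $\Delta\ge q$, the left side is at least $q\Delta\ge q^2$. If $D=1$ and $\Delta\le q$, it is at least

$$
1-2(1-q)\Delta\ge1-2q(1-q)\ge q^2. \qquad ∎
$$

**Proposition 4.5 (Upper bound).** *Let $(\gamma,a,b)$ be a certificate with $\gamma\le n$ and $|b^2-a^2|<1$. The rule of Lemma 4.3 satisfies $R(f,\theta)\le\mathcal B(\gamma,a,b)$ for every $\theta$ obeying (3.1).*

*Proof.* Put $c=\gamma/n\le1$. For $t\in(0,1)$, define

$$
B_t=\mathbf 1\{Y>t\},\quad m_{it}=\mathbb E[B_t\mid S_i],\quad F_{it}=\sum_\tau w_{i\tau}\mathbf 1\{Z_{i\tau}>t\},\quad F_t=w_0+\sum_iF_{it}.
$$

The integrals of $B_t$, $m_{it}$, and $F_t$ over $t$ are $Y$, $M_i$, and $f(Z)$. For a function $\phi$ of $t$, write

$$
\mathcal V(\phi)=\int_0^1\phi_t^2\,dt-\Big(\int_0^1\phi_t\,dt\Big)^2=\iint_{t<t'}(\phi_t-\phi_{t'})^2\,dt\,dt'.
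$$

Since $Z_{i\tau}>t$ exactly when $m_{it}>1-\tau$, the number $F_t$ is the forecast of $f$ for the binary outcome $B_t$. Integrating (4.4) over $t$ gives

$$
\mathbb E(Y-f(Z))^2+\mathbb E\mathcal V(B-F)+c\sum_i\mathbb E\mathcal V(m_i)\le\kappa(\mu)+c\sum_i\mathbb Eg(M_i).
$$

For $t<t'$, apply Lemma 4.4 with $D=B_t-B_{t'}$ and $\Delta_i=F_{it}-F_{it'}\in[0,c]\subseteq[0,\sqrt c]$. Integration over these pairs yields

$$
\mathbb E\mathcal V(B-F)+c\sum_i\mathbb E\mathcal V(m_i)\ge c\,\mathbb E\mathcal V(B)=c\,\mathbb Eg(Y).
$$

Now use $\mathbb Eg(M_i)=g(\mu)-\operatorname{Var}M_i$, the same identity for $Y$, and (3.1). We obtain

$$
\mathbb E(Y-f(Z))^2\le\kappa(\mu)+c(n-1)g(\mu)+c(\operatorname{Var}Y-\operatorname{Var}M).
$$

The last term is $c\,\mathbb E(Y-M)^2\le\mathbb E(Y-M)^2$, which proves the claim. ∎

### 4.3 Matching Lower Bound

In our construction, all experts watch one belief martingale started at $U$. Each stops watching just before her report would change. Secret shares then bring the coalition values into submodular form.

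**Proposition 4.6 (Secret sharing with stopped beliefs).** *Let $U$ be finitely supported and feasible in (4.2), with $0<\mathbb EU<1$. For every $\varepsilon>0$, there is a finite structure $\theta\in\Theta_{\rm WS}$ with a binary outcome such that $R(f,\theta)\ge\mathbb Eg(U)-\varepsilon$ for all $f$.*

*Proof.* Mixing the law of $U$ with a small amount of $\mathrm{Bernoulli}(\mathbb EU)$ makes the constraint strict. We can then move its atoms slightly so that none is a knot of any expert. These changes cost at most $\varepsilon$. It remains to prove $R(f,\theta)\ge\mathbb Eg(U)$ for the modified $U$. Write $\mu=\mathbb EU$.

*Stopped beliefs.* For each atom $u$ and each expert $i$, choose $l_i(u)<u<r_i(u)$ in the interior of her cell containing $u$. By (3.2) and strict feasibility, choosing these points close enough to the ends of the cell ensures that

$$
\sum_i\mathbb E\big[g(U)-(U-l_i(U))(r_i(U)-U)\big]\le(n-1)g(\mu). \tag{4.5}
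$$

Let $\Lambda$ consist of $0$, $1$, the atoms, and all the chosen points. Set $X_0=U$. While $X_t\notin\{0,1\}$, let $X_{t+1}$ be one of the two points of $\Lambda$ immediately outside the range visited so far, with conditional mean $X_t$. This martingale reaches $\{0,1\}$ within $|\Lambda|$ steps. Let $Y$ be its final value.

Let $\sigma_i$ be the first time it visits $\{l_i(U),r_i(U)\}$. This happens before absorption, because the range grows by one point at a time. Give expert $i$ the path up to time $\sigma_i$.

A nonempty coalition $A$ then knows the path up to $\sigma_A=\max_{i\in A}\sigma_i$, and its posterior mean is $X_{\sigma_A}\in(0,1)$. By orthogonality of martingale increments, its information value is

$$
v_0(A)=\mathbb E\max_{i\in A}\Big[(U-\mu)^2+\sum_{t=1}^{\sigma_i}(X_t-X_{t-1})^2\Big],\qquad v_0(\varnothing)=0 .
$$

Write $v_i=v_0(\{i\})$. This formula shows that

$$
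v_0(A\cup\{i\})\le v_0(A)+v_i. \tag{4.6}
$$

The $i$th term of (4.5) is $\mathbb Eg(X_{\sigma_i})=g(\mu)-v_i$. Hence $\sum_iv_i\ge g(\mu)$.

*Secret shares.* Define the present and the desired residual losses by

$$
\rho_0(A)=g(\mu)-v_0(A)>0,\qquad\rho(A)=\Big(g(\mu)-\sum_{i\in A}v_i\Big)_+ ,
$$

and put $\pi=\rho/\rho_0$. By (4.6), $0\le\pi\le1$. Moreover, $\pi(A)=1$ for $|A|\le1$, and $\pi([n])=0$. The function $\pi$ is nonincreasing under inclusion. Indeed, if $i\notin A$ and $\rho(A\cup\{i\})>0$, then (4.6) gives

$$
\pi(A\cup\{i\})\le\frac{\rho(A)-v_i}{\rho_0(A)-v_i}\le\frac{\rho(A)}{\rho_0(A)} .
$$

Draw $\zeta$ uniformly from $(0,1)$, independently of the martingale, and announce the family $\mathcal A=\{A:\pi(A)<\zeta\}$ to all experts. This family is closed under supersets, contains $[n]$, and contains no singleton. Independently for each $A\in\mathcal A$, give the members of $A$ one bit each, uniformly distributed subject to summing to $Y$ modulo $2$.

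A coalition in $\mathcal A$ learns $Y$. Any other coalition contains no member of $\mathcal A$, so its bits are uniform and independent of the martingale. The residual loss of $A$ is therefore $\pi(A)\rho_0(A)=\rho(A)$, and

$$
v(A)=\min\Big\{g(\mu),\sum_{i\in A}v_i\Big\}.
$$

This function is submodular, so $\theta\in\Theta_{\rm WS}$.

Finally, $M=Y$, while $M_i=X_{\sigma_i}$ lies in the interior of the cell containing $U$. Thus $Z$ is a function of $U$. Every rule has regret at least $\mathbb E\operatorname{Var}(Y\mid U)=\mathbb Eg(U)$. ∎

### 4.4 Proof of Theorem 4.1

Put $\nu=(n-1)/n$. Taking expectations in (4.1) shows that the maximum in (4.2) is at most the cost of every certificate.

Let $\mathcal C$ be the convex hull of $\{(x,g(x),h_T(x)):x\in[0,1]\}$. It is compact, and its points are exactly the triples $(\mathbb EU,\mathbb Eg(U),\mathbb Eh_T(U))$. Each of them comes from a finitely supported $U$. Let $(x^*,p^*,q^*)$ maximize $p$ over $(x,p,q)\in\mathcal C$ subject to $q\le\nu g(x)$.

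The fair Bernoulli law is strictly feasible. Mixing it with a little mass at $1/2$ shows that $p^*>0$. Since $p^*\le g(x^*)$, we have $0<x^*<1$. Proposition 4.6 now gives $V(T)\ge p^*$.

By Slater's condition, there is $\gamma\ge0$ such that $(x^*,p^*,q^*)$ maximizes $p-\gamma q+\gamma\nu g(x)$ over $\mathcal C$, and $\gamma q^*=\gamma\nu g(x^*)$. The first-order condition in the direction of $(x,g(x),h_T(x))$ is (4.1) with

$$
\kappa(x)=p^*-\gamma\nu\big[g(x^*)+g'(x^*)(x-x^*)\big].
$$

Evaluating (4.1) at $0$ and $1$ shows that $\kappa\ge0$ on $[0,1]$, so this is a certificate. Its cost is $p^*$, by concavity of $g$.

The inequality $\kappa(x^*)\ge0$ gives $\gamma\nu\le p^*/g(x^*)\le1$. Hence $\gamma\le n$ and $|b^2-a^2|=\gamma\nu|1-2x^*|<1$. Proposition 4.5 supplies a rule of the form (4.3) with worst-case regret at most $p^*$. ∎

## 5 Optimal Reporting Levels

Let $V^*(n,K)$ be the infimum of $V(T)$ over designs with $\sum_i|T_i|\le K$. Let $V^{\rm com}(n,k)$ be the infimum over *common* designs, in which $T_1=\dots=T_n$ has at most $k$ levels.

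In both problems, $h_T$ is an average of $d$ interpolants with at most $K$ interior knots in total. For general designs $d=n$. For common designs $d=1$ and $K=k$. We treat the two problems together.

For $K\ge d$, let $P$ be the $K\times K$ matrix with

$$
P_{ij}=\begin{cases}1/(2d),&|i-j|<d,\\ 1/(4d),&|i-j|=d,\\ 0,&|i-j|>d.\end{cases}
$$

It is symmetric, irreducible, and substochastic, and its first row sum is below $1$. The reciprocal $\bar\gamma$ of its spectral radius therefore exceeds $1$. Let $e_L$ and $e_R$ be the indicator vectors of the first $d$ and the last $d$ coordinates. Define

$$
s(\gamma)=s_{d,K}(\gamma)=\Big(1+\frac{\gamma}{2d}\,\mathbf 1^{\mathsf T}(I-\gamma P)^{-1}e_L\Big)^{-1}\qquad(0\le\gamma<\bar\gamma), \tag{5.1}
$$

and set $s(\gamma)=0$ for $\gamma\ge\bar\gamma$. The Perron vector of $P$ is positive, so the expression in parentheses diverges at $\bar\gamma$. Thus $s$ is continuous.

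**Theorem 5.1 (Optimal reporting levels).** *For all $K\ge n\ge2$, with $d=n$,*

$$
V^*(n,K)=\frac14\min_{\gamma\ge0}\Big\{\frac{n-1}{n}\gamma+s_{d,K}(\gamma)^2\Big\}. \tag{5.2}
$$

*Every minimizer $\gamma$ lies in $(0,\bar\gamma)$. Given one, put $s=s(\gamma)$ and*

$$
w=\frac{\gamma s}{4d}(I-\gamma P)^{-1}(e_L+e_R),\qquad\tau_j=\frac s2+\sum_{m<j}w_m+\frac{w_j}2\quad(1\le j\le K).
$$

*An optimal design asks expert $i$ for the levels $\tau_j$ with $j\equiv i\pmod n$. If $z_j$ is the report at level $\tau_j$, a robust optimal rule is*

$$
f^*(z)=\frac12+\sum_{j=1}^Kw_j\Big(z_j-\frac12\Big). \tag{5.3}
$$

*With $d=1$ and $K=k\ge1$, the same formulas give $V^{\rm com}(n,k)$, optimal common levels, and a robust optimal rule. In that case $z_j$ is the average report at level $\tau_j$.*

If $K<n$, some expert is asked nothing, and $V^*(n,K)=1/4$ by Corollary 4.2. If $K=kn$, the optimal design asks everyone exactly $k$ questions. It is therefore also optimal under a limit of $k$ questions per expert.

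**Corollary 5.2 (Closed forms).** *Let $n\ge2$.*

1. *$V^*(n,n)=1/4-1/(4n^2)$, which is the regret attained by medians in [9].*

2. *For $0\le\gamma<\bar\gamma$,*
$$
s_{d,2d}(\gamma)=2-\tan\Big(\frac\pi4+d\arctan\frac\gamma{4d}\Big).
$$
*A central interval attains $V^{\rm com}(n,2)$, but $V^*(n,2n)<V^{\rm com}(n,2)$.*

3. *For common designs, writing $\gamma=1/\cosh^2t$,*
$$
s_{1,k}(\gamma)=\frac{\tanh t}{\tanh((k+1)t)},\qquad\tau_j=\frac12+\frac{\sinh((2j-k-1)t)}{2\sinh((k+1)t)} .
$$
*Both expressions are rational in $\gamma$, and are read as such when $1\le\gamma<\bar\gamma$.*

Appendix A gives the proof. For two experts and four questions, numerical evaluation of (5.2) gives levels near $\{0.21,0.61\}$ and $\{0.39,0.79\}$. The regret is about $0.1495$, against $0.1519$ for the best central interval.

**The value of additional quantiles.** Write $G^*=1/4-V^*(n,kn)$ and $G^{\rm com}=1/4-V^{\rm com}(n,k)$ for the improvements over the constant forecast. The corresponding improvement for posterior means is $1/(4n)$ [7, 9].

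**Theorem 5.3 (Sharp rates).** *Let $n\to\infty$.*

1. *For fixed $k\ge1$,*
$$
G^*\sim\frac{k\,(k!)^{1/k}}{2(k+1)}\,n^{-1-1/k},\qquad G^{\rm com}\sim\frac{k}{(k+1)^{1+1/k}}\,n^{-1-1/k}.
$$

2. *If $(\ln n)/k\to\omega\in[0,\infty]$, then*
$$
4nG^*\to\frac{\omega}{\sinh\omega},\qquad4nG^{\rm com}\to\frac1{\cosh^2(\omega/2)} .
$$
*Both limits are read as $1$ at $\omega=0$ and as $0$ at $\omega=\infty$.*

Appendix B gives the proof. For fixed $k$, staggering asymptotically multiplies the improvement by $((k+1)!)^{1/k}/2$. Quantiles asymptotically match posterior means exactly when $k/\ln n\to\infty$.

To prove Theorem 5.1, Section 5.1 builds designs whose certificates are tight between every two consecutive knots. Section 5.2 shows that no competing design can be better at all these points.

### 5.1 Upper Bound

Fix $0<\gamma<\bar\gamma$ and $a,b\ge0$ with $a+b=s(\gamma)$. Define

$$
w=\frac\gamma{2d}(I-\gamma P)^{-1}(ae_L+be_R),\qquad y_j=a+\sum_{m=1}^jw_m\quad(0\le j\le K).
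$$

All $w_j$ are positive. Since $P$ is invariant under reversal of the coordinates, (5.1) gives $a+b+\sum_jw_j=1$. Set $x_j=(y_{j-1}+y_j)/2$ for $1\le j\le K$, with $x_j=0$ for $j\le0$ and $x_j=1$ for $j>K$. Then $y_j\in[x_j,x_{j+1}]$.

Deal the knots $x_1<\dots<x_K$ in turn to $d$ interpolants of $g$, and let $h^*$ be their average.

**Lemma 5.4 (Staggered certificate).** *For $0\le j\le K$ and $x\in[x_j,x_{j+1}]$,*

$$
\gamma h^*(x)+a^2(1-x)+b^2x=g(x)+(x-y_j)^2. \tag{5.4}
$$

*Proof.* The definition of the $x_j$, together with $a+b+\sum_jw_j=1$, gives

$$
x_{j+d}-x_{j-d}=(2d\,Pw+ae_L+be_R)_j\qquad(1\le j\le K).
$$

The equation defining $w$ is therefore equivalent to

$$
w_j=\frac\gamma{2d}(x_{j+d}-x_{j-d})\qquad(1\le j\le K). \tag{5.5}
$$

Both sides of (5.4) define continuous piecewise linear functions on $[0,1]$, equal to $a^2$ at $0$ and $b^2$ at $1$. At $x_j$, the slope of the left side drops by $(\gamma/d)(x_{j+d}-x_{j-d})$, and that of the right side by $2w_j$. These drops agree by (5.5), so the functions coincide. ∎

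### 5.2 Matching Lower Bound

**Lemma 5.5 (Comparison of designs).** *Let $h$ be any average of $d$ interpolants of $g$ with at most $K$ interior knots in total. There is $j\in\{0,\dots,K\}$ such that $h\le h^*$ on $[x_j,x_{j+1}]$.*

*Proof.* List the interior knots of these interpolants with multiplicity as $x'_1\le\dots\le x'_K$, padding on the left with zeros if necessary. Extend the list by $0$ and $1$ as before. Choose $j$ to minimize $\sum_{m\le j}(x'_m-x_m)$ over $\{0,\dots,K\}$.

Fix $u\in[x_j,x_{j+1}]$. For $1\le m\le d$, define

$$
p_m=u-x_{j+1-m},\qquad q_m=x_{j+m}-u,
$$

and define $p'_m,q'_m$ in the same way from $x'$. The choice of $j$ gives, for every $r\le d$,

$$
\sum_{m\le r}p'_m\ge\sum_{m\le r}p_m,\qquad\sum_{m\le r}q'_m\ge\sum_{m\le r}q_m. \tag{5.6}
$$

All four sequences are nondecreasing. The case $r=1$ shows that they are nonnegative.

For each interpolant in $h$, take its last knot of index at most $j$ and its first knot of index above $j$, using $0$ or $1$ if there is none. They bound a cell containing $u$. By (3.2), the interpolant falls short of $g(u)$ by the product of the two distances from $u$ to the ends of this cell.

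Different interpolants use different indices. Hence the $m$th smallest left distance is at least $p'_m$, and the $m$th smallest right distance is at least $q'_m$. The rearrangement inequality gives the first step in

$$
d\,(g(u)-h(u))\ge\sum_mp'_mq'_{d+1-m}\ge\sum_mp_mq'_{d+1-m}\ge\sum_mp_mq_{d+1-m}.
$$

The other two steps follow from (5.6) by summation by parts, against a nonnegative nonincreasing sequence in each case.

The staggered interpolants have the cells $[x_{j+1-m},x_{j+1-m+d}]$, for $1\le m\le d$, around $u$. The last sum therefore equals $d\,(g(u)-h^*(u))$. ∎

**Proposition 5.6 (Lower bound for certificates).** *Suppose $h_T$ is an average of $d$ interpolants with at most $K$ interior knots in total. Every certificate $(\gamma,a,b)$ for $T$ satisfies $a+b\ge s(\gamma)$.*

*Proof.* There is nothing to prove for $\gamma\ge\bar\gamma$. Suppose $0<\gamma<\bar\gamma$ and $a+b<s(\gamma)$. Choose $\hat a>a$ and $\hat b>b$ with $\hat a+\hat b=s(\gamma)$, and build $h^*$ from $(\gamma,\hat a,\hat b)$. For the index $j$ of Lemma 5.5, equation (5.4) gives

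$$
\gamma h_T(y_j)+\kappa(y_j)<\gamma h^*(y_j)+\hat a^2(1-y_j)+\hat b^2y_j=g(y_j).
$$

This contradicts (4.1). The case $\gamma=0$ follows by continuity, since a certificate remains valid when $\gamma$ increases. ∎

### 5.3 Proof of Theorem 5.1

Let $\Phi(\gamma)=\frac{n-1}n\gamma+s(\gamma)^2$. Consider any admissible design and any certificate for it. Taking $x=1/2$ in the cost and applying Proposition 5.6 gives

$$
\mathcal B(\gamma,a,b)\ge\frac{n-1}{4n}\gamma+\frac{a^2+b^2}2\ge\frac{\Phi(\gamma)}4 .
$$

By Theorem 4.1, $V(T)\ge\frac14\min\Phi$.

We have $\Phi(0)=1$ and $s'(0)=-1/2$, so $\Phi'(0)=-1/n<0$. On $[0,\bar\gamma]$, the function $s$ is rational and vanishes at $\bar\gamma$. Hence $\Phi$ has positive derivative at every $\gamma\ge\bar\gamma$. Every minimizer thus lies in $(0,\bar\gamma)$. It also satisfies $\gamma\le n/(n-1)\le n$, because $\Phi(\gamma)\le1$.

For such a minimizer, apply Lemma 5.4 with $a=b=s/2$. This gives a certificate of cost $\Phi(\gamma)/4$ whose slopes $1-2y_j$ lie in $[-1,1]$. By (5.5), the rule of Lemma 4.3 has constant term $s/2$ and total weight $w_j$ on the reports at level $1-x_j$.

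By symmetry, $1-x_j=x_{K+1-j}=\tau_{K+1-j}$ and $w_j=w_{K+1-j}$. After relabeling the experts, we obtain the stated design and the rule (5.3). Proposition 4.5 bounds its regret by $\Phi(\gamma)/4$. ∎

## 6 Discussion and Future Work

Under weak substitutes, Theorems 4.1 and 5.1 settle both the aggregation problem and the choice of levels for every fixed questionnaire of quantiles. The upper bounds use only (3.1), and the lower bounds use finite structures with binary outcomes. The same answers therefore hold for every class that contains those structures and obeys (3.1).

Our designs are deterministic and fixed in advance. The lower bounds do not cover levels drawn at random after the information structure is chosen, or levels that depend on earlier answers. They also rely on secret sharing, so a stronger assumption such as projective substitutes [7] may allow smaller regret.

## Appendix A. Proof of Corollary 5.2

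We use the construction of Section 5.1 with $a=b=s/2$.

*Part 1.* For $K=d$, we have $e_L=\mathbf 1$ and $P\mathbf 1=\mathbf 1/2$. Thus $s(\gamma)=1-\gamma/2$ on $[0,2]$. The minimum in (5.2) is attained at $\gamma=2/n$ and has the stated value.

*Part 2.* Let $K=2d$, and define the complex numbers $\zeta_j=(1-y_j)+\mathrm i\,y_{j+d}$ for $0\le j\le d$. For $1\le j\le d$, equation (5.5) gives $w_j=\frac\gamma{2d}x_{j+d}$ and $w_{j+d}=\frac\gamma{2d}(1-x_j)$. Hence

$$
\zeta_j-\zeta_{j-1}=\frac{\mathrm i\gamma}{4d}(\zeta_j+\zeta_{j-1}).
$$

Each step is therefore a rotation by $2\arctan(\gamma/(4d))$. All $\zeta_j$ lie in the open first quadrant. By symmetry $y_d=1/2$, so $\zeta_0=(1-a)+\mathrm i/2$ and $\zeta_d=1/2+\mathrm i(1-a)$. Their arguments sum to $\pi/2$, which gives

$$
\arg\zeta_d=\frac\pi4+d\arctan\frac\gamma{4d}.
$$

The formula follows from $\tan\arg\zeta_d=2-s$.

The optimal common levels are symmetric about $1/2$, so for $k=2$ they form a central interval. Let $\gamma>0$ be a minimizer for that problem, so that $s_{1,2}(\gamma)>0$. Either $s_{n,2n}(\gamma)=0$, or the formula applies to both functions with angles in $(0,\pi/2)$. Since $n\arctan(\gamma/(4n))>\arctan(\gamma/4)$, in both cases $s_{n,2n}(\gamma)<s_{1,2}(\gamma)$. Equation (5.2) gives the strict inequality.

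*Part 3.* For $t>0$, define

$$
2x_j-1=\frac{\sinh((2j-k-1)t)}{\sinh((k+1)t)}\quad(0\le j\le k+1),
$$

$$
2y_j-1=\frac{\sinh((2j-k)t)}{\cosh t\,\sinh((k+1)t)}\quad(0\le j\le k).
$$

Then $x_0=0$ and $x_{k+1}=1$. For $1\le j\le k$, the addition formulas give $x_j=(y_{j-1}+y_j)/2$ and $y_j-y_{j-1}=\frac\gamma2(x_{j+1}-x_{j-1})$.

By the equivalence in the proof of Lemma 5.4, the increments of $y$ solve the equation defining $w$, with $a=y_0$ and $b=1-y_k=y_0$. Since $a+b+\sum_jw_j=1$, equation (5.1) gives $s=2y_0=\tanh t/\tanh((k+1)t)$. Both formulas are rational in $\cosh^2t$, so they extend to all $0<\gamma<\bar\gamma$. ∎

## Appendix B. Proof of Theorem 5.3

Take $K=kd$ with $d\in\{1,n\}$, and let $G$ be the corresponding improvement. Put $\delta(\gamma)=s(\gamma)^2-1+\gamma$. By Theorem 5.1,

$$
4G=\max_{\gamma\ge0}\Big\{\frac\gamma n-\delta(\gamma)\Big\}. \tag{B.1}
$$

A maximizer $\gamma^*$ lies in $(0,\bar\gamma)$ and is at most $2$. Hence $\delta(\gamma^*)\le2/n$.

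The function $\delta$ is nondecreasing on $(0,\bar\gamma)$. To see this, take $\gamma'<\gamma$ and the symmetric staggered design for $\gamma$. Since $h^*\le1/4$, it has a certificate $(\gamma',a,a)$ with $4a^2=s(\gamma)^2+\gamma-\gamma'$. Proposition 5.6 gives $\delta(\gamma')\le\delta(\gamma)$.

### B.1 A Random-Walk Identity

Let $W_1$ be uniform on $\{-d+1,\dots,d\}$. Let the later increments of $W$ be independent copies of $\xi$, where $\mathbb P(\xi=m)$ is $1/(2d)$ for $|m|<d$ and $1/(4d)$ for $|m|=d$. Let $N\ge1$ be the first time that $W$ lies outside $\{1,\dots,K\}$. For $0<\gamma<1$, put

$$
\beta_L=\mathbb E[\gamma^N;W_N\le0],\qquad\beta_R=\mathbb E[\gamma^N;W_N>K].
$$

Expanding (5.1) in powers of $\gamma$ gives

$$
\frac1s=\sum_{m\ge0}\gamma^m\,\mathbb P(N>m)=\frac{1-\beta_L-\beta_R}{1-\gamma}.
$$

In particular, $1-\gamma\le s\le1$.

Next, comparing slopes in (5.4) with $a=b=s/2$ gives

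$$
y_j-\frac12=\frac\gamma{2d}\sum_{m=j-d+1}^{j+d}\Big(x_m-\frac12\Big)\qquad(0\le j\le K).
$$

Averaging consecutive equations gives $x_j-\frac12=\gamma\,\mathbb E(x_{j+\xi}-\frac12)$ for $1\le j\le K$. Starting from the equation for $y_0=s/2$ and iterating up to time $N$, we obtain $s=1-\beta_L+\beta_R$. The two expressions for $s$ combine to give

$$
\delta(\gamma)=2s\beta_R. \tag{B.2}
$$

Together with monotonicity, this shows that $\delta\ge0$ on $(0,\bar\gamma)$.

### B.2 A Fixed Number of Quantiles

An exit to the right takes at least $k+1$ steps. It occurs at step $k+1$ exactly when $W_{k+1}>kd$, because this forces $(m-1)d<W_m\le md$ for all $m\le k$. Let $p=\mathbb P(W_{k+1}>kd)$.

For $d=1$, we have $p=4^{-k}/2$. For $d=n\to\infty$, the steps divided by $d$ converge in law to independent uniform variables on $[-1,1]$. Therefore

$$
p\to\frac1{2^{k+1}(k+1)!}.
$$

In both cases, $p\gamma^{k+1}\le\beta_R\le p\gamma^{k+1}+\gamma^{k+2}$. By (B.2), $\delta(\gamma)=2p\gamma^{k+1}(1+O(\gamma))$ as $\gamma\to0$, uniformly in $n$. Monotonicity and $\delta(\gamma^*)\le2/n$ then force $\gamma^*\to0$. Consequently,

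$$
4G\sim\max_{\gamma\ge0}\Big\{\frac\gamma n-2p\gamma^{k+1}\Big\}=\frac{k}{(k+1)n}\big(2(k+1)pn\big)^{-1/k}.
$$

Substituting the two values of $p$ proves Part 1.

### B.3 Logarithmically Many Quantiles

First let $0<\omega<\infty$. Fix $\lambda>0$ and put $\gamma_\lambda=1/\mathbb Ee^{\lambda\xi/d}$. For $d=1$, this equals $1/\cosh^2(\lambda/2)$. For $d=n\to\infty$, it tends to $\lambda/\sinh\lambda$.

Keep the law of $W_1$, and tilt the later increments by $\tilde{\mathbb P}(\xi=m)=\gamma_\lambda e^{\lambda m/d}\,\mathbb P(\xi=m)$. At $\gamma=\gamma_\lambda$,

$$
\beta_R=\gamma_\lambda\,\tilde{\mathbb E}\big[e^{-\lambda(W_N-W_1)/d};W_N>K\big].
$$

On this event, $(W_N-W_1)/d\in[k-1,k+1]$. Under the tilted law, $N$ is finite almost surely and $e^{-\lambda W_m/d}$ is a supermartingale. Given $W_1\ge d/2$, an exit to the left therefore has probability at most $e^{-\lambda/2}$. It follows that $\tilde{\mathbb P}(W_N>K)\ge(1-e^{-\lambda/2})/4$.

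By (B.2), $\delta(\gamma_\lambda)$ is within constant factors of $e^{-\lambda k}$, with constants depending only on $\lambda$. Hence

$$
\delta(\gamma_\lambda)=n^{-\lambda/\omega+o(1)}.
$$

If $\lambda>\omega$, then (B.1) gives $4nG\ge\gamma_\lambda-o(1)$. If $\lambda<\omega$, then eventually $\delta(\gamma_\lambda)>2/n$, so $4nG\le\gamma^*\le\gamma_\lambda$. Letting $\lambda\to\omega$ proves both limits.

Finally, $0\le4nG\le1$. Indeed, the law with mass $(n-1)/n$ at $1/2$ and mass $1/(2n)$ at each of $0$ and $1$ is feasible in (4.2) for every design. Since $G$ is nondecreasing in $k$, the cases $\omega=0$ and $\omega=\infty$ follow by comparison with finite positive $\omega$. ∎
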